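\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bv}{\bar v}
\newcommand{\bP}{\bar P}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\md}{\mathrm{d}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}

\title{The logarithmic delay and the modulated wake of instability fronts for undamped Klein-Gordon equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the front created by a compactly supported disturbance of the unstable state of $\partial_t^2u-\Delta u=f(u)$ in $\R^d$, for a class of nonlinearities that contains the non-integrable models $u-u^3$ and $u-u^2$. The data are radial near the boundary $|x|=R$ of their support and vanish there to order $n$. We show that the level sets lie at $t+R-(\tau_*(t)+\mathrm{const}+o(1))^2/(2t)$, where $\tau_*(t)=(n+\frac{d-1}{2})\ln t-(n-\frac12)\ln\ln t+\mathrm{const}$, with explicit constants. Behind this edge, we prove convergence to a self-similar modulated wave train, throughout the transition from the unstable state to the stable one. In this region the prediction of Whitham's theory is thus valid, although the modulation equations are elliptic near the edge and the wave train emerges from a separatrix.
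\end{abstract}

\noindent{\small{\bf Keywords:} nonlinear Klein-Gordon equations; propagation into unstable states; logarithmic corrections; Whitham modulation theory.}

\section{Introduction}

This paper deals with the large time behavior of the solutions of
\begin{equation}\label{KG}
\left\{\begin{aligned}
&\partial_t^2u-\Delta u=f(u), && t>0,\quad x\in\R^d,\\
&u(0,x)=u^0(x),\quad \partial_tu(0,x)=u^1(x), && x\in\R^d,
\end{aligned}\right.
\end{equation}
in any dimension $d\geq1$. Let $V(u):=-\int_0^uf$. We assume that $f\in C^\infty(\R)$ is real analytic near an interval $[0,u_+]$ with $u_+>1$, and that
\[
f(0)=f(1)=0,\quad f'(0)=1,\quad f'(1)<0,\quad f>0\text{ on }(0,1),\quad f<0\text{ on }(1,u_+],\quad V(u_+)=0.
\]
Thus $0$ is an unstable equilibrium and $1$ is a stable one. The main examples are the $\phi^4$ model $f(u)=u-u^3$ and Fisher's nonlinearity $f(u)=u-u^2$.

As for the data, we write $r=|x|$ and suppose that, for some $R/2<R_0<R$ and some integer $n\geq3$,
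\begin{equation}\label{data}
u^0=(R-r)_+^{n}A_0(r),\qquad u^1=(R-r)_+^{n-1}A_1(r)\qquad\text{for } r\geq R_0,
\end{equation}
where $A_0,A_1\in C^\infty(\R)$ and
\[
\alpha:=\tfrac12\big(A_0(R)+A_1(R)/n\big)>0.
\]
When $f$ is odd, $\alpha\neq0$ is enough by symmetry. No smallness is required. We only look at $u$ in the region $r\geq R_0+t$, where it is radial and determined by \eqref{data}, so the data are arbitrary for $r<R_0$. For $d=1$ the two ends of the support can be treated separately and no symmetry is involved. We modify $f$ away from $[0,u_+]$ so that $f'$ is bounded. Then $u$ exists and is of class $C^2$ in the whole region. We check at the end of the paper that this modification has no effect on our results.

For the parabolic equation $\partial_tu-\partial_x^2u=f(u)$ with a KPP nonlinearity, the invasion of the unstable state is well understood. Bramson \cite{Bramson} showed that the solution converges to a traveling front placed at $2t-\frac32\ln t+\mathrm{const}$. Hamel, Nolen, Roquejoffre and Ryzhik \cite{HNRR} explained how the logarithm follows from the linearized problem. We refer to \cite{vS} for the many dissipative systems in which a similar picture is expected.

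Equation \eqref{KG} has neither dissipation nor a comparison principle. Its disturbances grow exponentially but stay inside the light cone \cite{AKS}, and the field oscillates after leaving the top of the potential, as in the simulations of symmetry breaking in \cite{FKL}. For $d=1$ and general potentials, Kamchatnov \cite{K1} (see also \cite{K2}) used Whitham's method \cite{Whitham} to predict that a localized disturbance becomes a self-similar modulated wave train whose edges move at the speed of light. Expanding oscillatory regions of this type are believed to be common in conservative unstable media \cite{BLMT}.

The proofs that we know of all rely on complete integrability. The focusing Schr\"odinger equation is treated in \cite{BM}. Closest to our problem is the Maxwell-Bloch system for a laser amplifier, which contains the sine-Gordon equation. There, Manakov \cite{Manakov} found an almost self-similar pulse with logarithmic corrections, governed by the behavior of the input at the edge of its support. Rigorous asymptotics were obtained by Riemann-Hilbert methods by Kotlyarov and Minakov \cite{KM}, and in a different regime by Li and Miller \cite{LM}. To our knowledge, neither the position of the front nor the wave train behind it has been established for a non-integrable equation \eqref{KG}. We establish both here.

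\paragraph{Main results.} The support of $u$ lies in the cone $r\leq t+R$. We measure the depth inside this cone by the proper time
\[
\tau:=\sqrt{(t+R)^2-r^2},
\]
and we denote by $\hat u(t,\tau)$ the value of $u$ at time $t$ and depth $\tau$. Let $U$ be the homoclinic solution of $U''=f(U)$ with values in $(0,u_+]$, normalized by $e^{-\theta}U(\theta)\to1$ as $\theta\to-\infty$. For the $\phi^4$ model, $U(\theta)=e^\theta/(1+e^{2\theta}/8)$. We set $\mu:=\frac{d-1}{2}$, $\gamma:=n+\mu$ and
\begin{equation}\label{taustar}
\tau_*(t):=\gamma\ln t-\Big(n-\frac12\Big)\ln(\gamma\ln t)+\ln\frac{\sqrt{2\pi}}{\alpha R^\mu\, n!}.
\end{equation}
For $m\in(0,u_+)$, let $r_m(t):=\sup\{r~|~u(t,r)\geq m\}$, and let $\theta_m$ be the smallest solution of $U(\theta)=m$.

\begin{thm}\label{thmedge}
For every $L>0$,
\[
\lim_{t\to+\infty}\ \sup_{0\leq\tau\leq\tau_*(t)+L}\big|\hat u(t,\tau)-U(\tau-\tau_*(t))\big|=0.
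\]
In particular, for each $m\in(0,u_+)$,
\[
r_m(t)=t+R-\frac{\big(\tau_*(t)+\theta_m+o(1)\big)^2}{2t}\qquad\text{as }t\to+\infty.
\]
\end{thm}

The leading edge is therefore a pulse, which brings the field back close to $0$. The passage to the stable state takes place further behind. For $h\in(V(1),0)$, let $U_h$ be a periodic solution of $U''=f(U)$ with values in $(0,u_+)$ and energy $\frac12U_h'^2+V(U_h)=h$. The action
\[
J(h):=2\int_0^{u_+}\sqrt{2(h-V(v))_+}\,\md v
\]
is continuous and increasing on $[V(1),0]$, and $J'(h)$ is the period of $U_h$. We define a continuous function $\cH$ by
\begin{equation}\label{Whitham}
\cH(\sigma)=0\quad\text{for }0<\sigma\leq1,\qquad \sigma^dJ(\cH(\sigma))=J(0)\quad\text{for }\sigma\geq1.
\end{equation}

\begin{thm}\label{thmwake}
For every $S>1$,
\[
\lim_{t\to+\infty}\ \sup_{\tau_*(t)\leq\tau\leq S\tau_*(t)}\left|\frac{(\partial_tu)^2-|\nabla u|^2}{2}+V(u)-\cH\Big(\frac{\tau}{\tau_*(t)}\Big)\right|=0.
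\]
Moreover, for every $S'\in(1,S)$ and $L>0$,
\[
\lim_{t\to+\infty}\ \sup_{S'\tau_*(t)\leq\tau\leq S\tau_*(t)}\ \inf_{\zeta\in\R}\ \sup_{|\theta|\leq L}\big|\hat u(t,\tau+\theta)-U_{\cH(\tau/\tau_*(t))}(\theta+\zeta)\big|=0.
\]
\end{thm}

The relation $\tau^dJ=\mathrm{const}$ gives the Lorentz invariant solutions of Whitham's equations, and modulation theory leaves the constant free. Theorem~\ref{thmwake} shows that it drifts with time, as $J(0)(\gamma\ln t)^d$. Since $U_{\cH(\sigma)}=1+O(\sigma^{-d/2})$ and $S$ is arbitrary, the two theorems cover the transition from $0$ to any given neighborhood of $1$. This transition takes place in a layer of width of order $(\ln t)^2/t$.

We do not determine the phase $\zeta$, and we make no claim on the inner region $\tau\gg\ln t$. Data that vanish to infinite order, and non-radial edges for $d\geq2$, are also not treated.

\paragraph{Strategy of proof.} As in the parabolic case \cite{HNRR}, the delay is read from the linearized problem: $\tau_*$ is the depth at which the linear solution reaches size one. The main difficulty lies behind this point. One has to follow about $\ln t$ oscillations of large amplitude, during which errors may be amplified by a power of $t$. Indeed, the modulation equations are elliptic wherever the period increases with $h$, and the period is infinite at the edge.

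We use the fact that Lorentz boosts act on the edge of the support as dilations. After the data are replaced by a Taylor polynomial, at the cost of an arbitrarily high power of $1/t$, the solution ahead of the front is holomorphic in the rapidity on a disc of \emph{arbitrarily large} radius. We then pass from each level curve $\{u=1\}$ to the next one by a return map acting on holomorphic functions. The $j$-th step reduces the radius by an amount of order $(j\ln t)^{-1/2}$. The total loss is bounded, so a large initial disc pays for the whole transition.

Analytic norms were used to justify Whitham's equations for the Schr\"odinger equation by D\"ull and Schneider \cite{DS}. Our iteration is a discrete form of the argument of Nirenberg and Nishida \cite{Nirenberg,Nishida}, and each step relies on the classical method of majorants \cite{Lax,Wagschal}. Averaging near a separatrix for ordinary differential equations is studied in \cite{Neishtadt}. We prove the versions of these tools that we need.

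\paragraph{Outline.} Section~\ref{seclin} treats the region ahead of the front. Section~\ref{secref} collects the properties of a Lorentz invariant solution that serves as a reference. The return map is constructed in Section~\ref{secstep} and iterated in Section~\ref{seciter}. Both theorems are proved in Section~\ref{secproof}.

\paragraph{Notations.} We fix $S>1$ and study the solution at a large time $t_0$. We set
\[
T:=\tau_*(t_0),\qquad \eps:=1/T,\qquad \tau_0:=T-(2n+4)\ln T,\qquad y_0:=\ln(2t_0/T).
\]
The symbols $O(\cdot)$ and $o(\cdot)$ refer to $t_0\to+\infty$ and may depend on all fixed parameters. From Section~\ref{secref} on, the positive constants $c$, $C$, and those implicit in $\lesssim$, depend only on $f$, $d$, $n$ and $S$. In particular they do not depend on the radii of the complex discs.

\section{The linearized problem at the leading edge}\label{seclin}

We use the rapidity $y$ and the null coordinates $(a,b)$, defined by
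\[
t+R=\tau\cosh y=a+b,\qquad r=\tau\sinh y=a-b,
\]
so that $2a=\tau e^{y}$ and $2b=\tau e^{-y}$. In the region $a\geq R$, $0\leq b\leq (R-R_0)/2$, the function $\psi:=r^\mu u$ solves
\begin{equation}\label{Goursat}
\psi_{ab}=r^\mu f(r^{-\mu}\psi)-\frac{\mu(\mu-1)}{r^2}\psi=:\psi+\mathcal N,\qquad \psi(a,0)=0,\qquad\psi(R,b)=p(b).
\end{equation}
The value $p(b)$ depends only on the data in $[R-2b,R]$, where they are restrictions of smooth functions. Hence $p$ is smooth up to $b=0$. By d'Alembert's formula,
\[
p(b)=p_nb^n+O(b^{n+1})\quad\text{as }b\to0,\qquad p_n:=2^n\alpha R^\mu.
\]

\subsection{Reduction to polynomial data}

\begin{lem}\label{lemTaylor}
Let $\psi^M$ solve \eqref{Goursat} with $p$ replaced by its Taylor polynomial of degree $M$. If $M$ is large enough, then $\psi-\psi^M$ and its first derivatives are $O(t_0^{-2})$ for $t=t_0$ and $0\leq\tau\leq2ST$.
\end{lem}

\begin{proof}
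The right-hand side of \eqref{Goursat} is Lipschitz in $\psi$, with some constant $k^2$. Iterating the integral form of the equation gives
\[
|\psi-\psi^M|\leq Cb^{M+1}\sum_{i\geq0}\frac{(k^2ab)^i}{i!^2}\leq Cb^{M+1}e^{k\tau}.
\]
Integrating the equation once, we bound the first derivatives by $Cab^Me^{k\tau}$. It remains to note that $a=O(t_0)$, $b=O(T^2/t_0)$ and $e^{k\tau}=O(t_0^{2kS\gamma})$.
\end{proof}

From now on, and until the last step of Section~\ref{secproof}, we assume that $p$ is a polynomial.

\subsection{Sharp asymptotics for complex rapidities}

\begin{prop}\label{proplin}
Fix $W>0$. For $t_0$ large, $|\hat u(t_0,\tau)|\leq\eps$ for $0\leq\tau\leq\tau_0+W$. Moreover, as a function of $(\tau,y)$, the solution extends holomorphically to $\{|\tau-\tau_0|<W,\ |y-y_0|<W\}$, and on this polydisc
\begin{equation}\label{linear}
u=e^{\tau-T-\gamma(y-y_0)}\big(1+O(\eps\ln T)\big).
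\end{equation}
\end{prop}

\begin{proof}
Let $\mathcal A$ be the set of pairs $(a,b)$, with $a$ on the Riemann surface of the logarithm and $b\in\C$, such that
\[
|a|\geq R,\qquad|\arg a|\leq W+1,\qquad |b|\leq e^WT^2/t_0,\qquad 2\sqrt{|ab|}\leq\tau_0+W.
\]
It contains all the points of the statement, and $r^\mu=a^\mu(1-b/a)^\mu$ is well defined on it. We join $R$ to $a$ by an arc of the circle of radius $R$ followed by a radial segment, and $0$ to $b$ by a segment. In this proof, constants may depend on $W$ and on the data.

Put $\mathcal E:=|b|^ne^{2\sqrt{|ab|}}$. For fixed $b$, the logarithm of $|a|^{-\mu}\mathcal E$ is convex in $\ln|a|$, so it is largest at one end of the range of $|a|$. By \eqref{taustar}, $e^T=O(t_0^\gamma T^{1/2-n})$. Therefore
\begin{equation}\label{small}
|a|^{-\mu}\mathcal E\leq C|b|^n+C|b|^\gamma T^{-2\mu}e^{\tau_0}\leq CT^{-n-7/2}\qquad\text{on }\mathcal A.
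\end{equation}

As long as $|r^{-\mu}\psi|\leq\eps$, the right-hand side of \eqref{Goursat} is holomorphic in $\psi$, with Lipschitz constant $1+C\eps+C|a|^{-2}$. The integral $\ell(a)$ of this constant along the path from $R$ to $a$ is at most $(1+C\eps)|a|+C$. The Picard iterates starting from $\psi^{(0)}=0$ are holomorphic and satisfy
\[
|\psi^{(i+1)}-\psi^{(i)}|\leq C|b|^n\,\frac{(\ell(a)|b|)^i}{i!^2}.
\]
They are thus bounded by $C|b|^ne^{2\sqrt{\ell(a)|b|}}\leq C\mathcal E$, and by \eqref{small} they stay in the range $|r^{-\mu}\psi|\leq\eps$. Their limit is a holomorphic extension of $\psi$ with $|\psi|\leq C\mathcal E$. This proves the first claim. It also gives $|\mathcal N|\leq C(|a|^{-2}+T^{-n-7/2})\mathcal E$.

The Green's function of $\partial_a\partial_b-1$ is $\mathcal G(a,b)=\sum_i(ab)^i/i!^2$, and $|\mathcal G(a,b)|\leq e^{2\sqrt{|ab|}}$. We have
\[
\psi(a,b)=\int_0^b\mathcal G(a-R,b-b')p'(b')\,\md b'+\int_R^a\!\!\int_0^b\mathcal G(a-a',b-b')\,\mathcal N(a',b')\,\md b'\md a'.
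\]
On the paths of integration, $|a-a'|+|a'|\leq|a|+2R$. By the Cauchy-Schwarz inequality,
\[
\sqrt{|a-a'||b-b'|}+\sqrt{|a'b'|}\leq\sqrt{(|a|+2R)|b|}\leq\sqrt{|ab|}+1.
\]
Hence the double integral and the terms of $p$ of degree larger than $n$ contribute $O(T^{-n-3/2}\mathcal E)$. The monomial $p_nb^n$ contributes
\[
p_n\,n!\sum_{i\geq0}\frac{(a-R)^ib^{n+i}}{i!\,(n+i)!}=p_n\,n!\,b^n\Big(\frac{2}{\tau'}\Big)^nI_n(\tau'),\qquad\tau':=2\sqrt{(a-R)b},
\]
where $I_n$ is the modified Bessel function.

On the polydisc, $\tau'=\tau+O(T/t_0)$ and $\mathcal E=O(|b^ne^\tau|)$. We recall that $I_n(z)=e^z(2\pi z)^{-1/2}(1+O(1/|z|))$ as $z\to\infty$ with $|\arg z|\leq\pi/4$. We obtain
\[
u=p_n\,n!\,\Big(\frac2\tau\Big)^{\mu}\frac{e^{\tau-\gamma y}}{\sqrt{2\pi\tau}}\,(1+O(\eps))
=\frac{\alpha R^\mu n!}{\sqrt{2\pi}}\,\frac{T^{n-1/2}}{t_0^{\gamma}}\,e^{\tau-\gamma(y-y_0)}\,(1+O(\eps\ln T)).
\]
Since $\gamma\ln t_0=T(1+O(\eps\ln T))$, this is \eqref{linear}.
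\end{proof}

\section{A Lorentz invariant reference solution}\label{secref}

Let $\bv(\tau)$ be the solution of \eqref{KG} that depends only on $\tau$ and starts on the homoclinic orbit:
\begin{equation}\label{ODE}
\bv''+\frac d\tau\bv'=f(\bv),\qquad \bv(\tau_0)=U(\tau_0-T),\qquad\bv'(\tau_0)=U'(\tau_0-T).
\end{equation}
Its energy $\bar e:=\frac12\bv'^2+V(\bv)$ vanishes at $\tau_0$ and satisfies $\bar e'=-\frac d\tau\bv'^2$. Hence $0<\bv<u_+$. Let $\tau_1<\tau_2<\cdots$ be the times at which $\bv$ crosses $1$ upwards. We put $\bP_j:=\tau_{j+1}-\tau_j$, and we let $N$ be the first index with $\tau_N\geq2ST$.

\begin{lem}\label{lemref}
For $t_0$ large, the following properties hold.
\begin{enumerate}
\item[(i)] For each $L>0$, $|\bv-U(\cdot-T)|+|\bv'-U'(\cdot-T)|=o(1)e^{\tau-T}$ on $[\tau_0,T+L]$. In particular $|\tau_1-T|\leq C$ and $\tau_2-T\to+\infty$.
\item[(ii)] The index $N$ exists, $N\lesssim T$ and $\tau_N\leq3ST$. For $0\leq j<N$,
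\[
\bP_j\geq c,\qquad \bv'(\tau_{j+1})\geq c,\qquad\int_{\tau_j}^{\tau_{j+1}}(\bv+|\bv'|)\leq C,
\]
and $e^{\bP_j}\lesssim(\eps j)^{-1}$ if $j\geq1$.
\item[(iii)] $\bar e(\tau)=\cH(\tau/T)+o(1)$ uniformly on $[\tau_0,\tau_N]$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $z:=\bv-U(\cdot-T)$ and $Z:=(|z|+|z'|)e^{T-\tau}$. As long as $Z\leq1$, Duhamel's formula for $z''-z$ gives
\[
Z(\tau)\lesssim\eps(\tau-\tau_0)+\int_{\tau_0}^\tau e^{\tau'-T}Z(\tau')\,\md\tau'.
\]
By Gronwall's lemma, $Z=O(\eps\ln T)$ on $[\tau_0,T+L]$.

(ii) We work on $[\tau_0,3ST]$. From $(\bar e-V(1))'\geq-\frac{2d}{\tau}(\bar e-V(1))$ we get $\bar e\geq V(1)+c$. Thus $|\bv'|\geq c$ when $|\bv-1|\leq c'$, for some constant $c'>0$. The lower bounds on $\bP_j$ and $\bv'(\tau_{j+1})$ follow. Moreover, each passage from $1-c'$ to $1$ lowers $\bar e$ by at least $c\eps$. Hence $j\lesssim T$, and $V(\bv)\leq\bar e\leq-c\eps j$ after $\tau_j$. This implies
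\begin{equation}\label{lowerv}
\bv\geq c\sqrt{\eps j}\qquad\text{after }\tau_j.
\end{equation}

Consider an interval that starts at $\tau_j$ and has no upward crossing in its interior. The critical points of $\bv$ are strict maxima above $1$ and strict minima below $1$. So the interval splits into at most three intervals of monotonicity, and $\int|\bv'|\leq C$ on it. It follows that the time spent in $\{|\bv-1|\leq c'\}$ is bounded. On each of the at most two remaining pieces, $f(\bv)$ has a constant sign and $|f(\bv)|\geq c\bv$. Integrating \eqref{ODE} there gives $\int\bv\leq C$. In particular the time spent above $1$ is bounded.

Below $1$, the function $\xi:=\bv+|\bv'|$ satisfies
\[
\xi'\leq-(1-C\bv)\xi\quad\text{while }\bv\text{ decreases},\qquad \xi'\geq(1-C\bv-C\eps)\xi\quad\text{while }\bv\text{ increases}.
\]
For $j\geq1$, \eqref{lowerv} shows that each of these two stages lasts at most $C+\frac12\ln\frac1{\eps j}$. Thus, if $\tau_j<2ST$, the next crossing exists and $e^{\bP_j}\lesssim(\eps j)^{-1}$.

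(iii) Fix a small $h_0>0$. There are at most $Ch_0T$ indices $j\geq1$ with $\bar e(\tau_j)>-h_0$. By (ii), the corresponding oscillations last at most $CTh_0\ln(1/h_0)$ in total. For the other indices, continuous dependence on the damping coefficient over bounded times gives
\[
\bP_j=J'(\bar e(\tau_j))+o(1),\qquad\bar e(\tau_{j+1})-\bar e(\tau_j)=-\frac{d}{\tau_j}\big(J(\bar e(\tau_j))+o(1)\big).
\]
So $\ln(\tau^dJ(\bar e))$ changes by $o(\eps)$ from $\tau_j$ to $\tau_{j+1}$, and by $o(1)$ over all these indices. We conclude by letting $t_0\to+\infty$ and then $h_0\to0$.
\end{proof}

For a small constant $c_0\in(0,\frac12)$, the function $\theta\mapsto\bv(\tau_j+\theta)$ extends holomorphically to the convex set
\[
\Omega_j:=\{\theta\in\C~|~\mathrm{dist}(\theta,[0,\bP_j])<c_0\},
\]
with values in a fixed compact subset of the domain where $f$ is holomorphic. Since $|f(v)|\lesssim|v|$, the quantity $|\bv|+|\bv'|$ is at most twice its value at the nearest point of $[0,\bP_j]$. Set
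\[
\omega_0:=\ln T,\qquad \omega_j:=(\eps j)^{-1}\quad\text{for }j\geq1.
\]
Lemma~\ref{lemref} then yields, for $\theta\in\Omega_j$,
\begin{equation}\label{segments}
\int_{[0,\theta]}|\bv(\tau_j+\theta')|\,|\md\theta'|\lesssim1,\qquad
\int_{[0,\theta]}e^{-|\theta'|}|\bv'(\tau_j+\theta')|\,|\md\theta'|\lesssim\omega_je^{-\bP_j}.
\end{equation}

\section{Analytic estimates over one oscillation}\label{secstep}

\subsection{Normal coordinates and the return map}

In the plane with coordinates $(t+R,r)$, let $\bn(\phi):=(\cosh\phi,\sinh\phi)$ and $\be(\phi):=(\sinh\phi,\cosh\phi)$. Consider a spacelike curve $y\mapsto X(y)$ with $X'=g\,\be(\phi)$ and $g>0$. Denote its second coordinate by $r_X>0$, and set
\[
\kappa_1:=\frac{\phi'}{g},\qquad\kappa_2:=\frac{\sinh\phi}{r_X},\qquad\kappa_3:=\frac{\cosh\phi}{r_X}.
\]
The point $X+\theta\,\bn(\phi)$ has $y$-derivative $g(1+\kappa_1\theta)\be(\phi)$ and radius $r_X(1+\kappa_2\theta)$. Therefore $v(\theta,y):=u(X+\theta\,\bn(\phi))$ solves
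\begin{equation}\label{normal}
v_{\theta\theta}+\Gamma v_\theta=f(v)+\cD v,\qquad v(0,y)=v_0(y),\qquad v_\theta(0,y)=v_1(y),
\end{equation}
where $(v_0,v_1)$ are the Cauchy data of $u$ on the curve, and
\[
\Gamma:=\frac{\kappa_1}{1+\kappa_1\theta}+\frac{(d-1)\kappa_2}{1+\kappa_2\theta},\qquad
D:=\frac{1}{g(1+\kappa_1\theta)}\,\partial_y,\qquad
\cD:=D^2+\frac{(d-1)\kappa_3}{1+\kappa_2\theta}D.
\]
We call $\bs:=(g,\kappa_1,\kappa_2,\kappa_3,v_0,v_1)$ the \emph{state} on the curve.

Suppose that $v(P(y),y)=1$, and define $\beta$ by
\[
\tanh\beta=\frac{P'}{g(1+\kappa_1P)}.
\]
The curve $X^+:=X+P\,\bn(\phi)$ has angle $\phi^+=\phi+\beta$, and $Dv=-v_\theta\tanh\beta$ along it. Its state $\bs^+$ is thus given by
\begin{equation}\label{return}
\begin{gathered}
g^+=\frac{g(1+\kappa_1P)}{\cosh\beta},\qquad\kappa_1^+=\frac{\kappa_1\cosh\beta}{1+\kappa_1P}+\frac{\beta'}{g^+},\qquad v_0^+=1,\qquad v_1^+=\frac{v_\theta(P,y)}{\cosh\beta},\\
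\kappa_2^+=\frac{\kappa_2\cosh\beta+\kappa_3\sinh\beta}{1+\kappa_2P},\qquad
\kappa_3^+=\frac{\kappa_3\cosh\beta+\kappa_2\sinh\beta}{1+\kappa_2P}.
\end{gathered}
\end{equation}
Equations \eqref{normal} and \eqref{return} involve only the state and make sense for complex $y$. They define the return map $\bs\mapsto\bs^+$.

At step $j$, we measure the distance to the reference solution on the hyperbola $\tau=\tau_j$ by
\[
G:=\ln\frac{g}{\tau_j},\qquad K:=\Big(\kappa_i-\frac1{\tau_j}\Big)_{i=1,2,3},\qquad H:=\frac12v_1^2+V(v_0)-\bar e(\tau_j).
\]
The quantities $G^+,K^+,H^+$ are defined in the same way from $\bs^+$ and $\tau_{j+1}$.

In the rest of this section, $0\leq j<N$ is fixed. We write $\bP:=\bP_j$ and $\bar\Gamma:=d/(\tau_j+\theta)$, and we evaluate $\bv$ and $\bar e$ at $\tau_j+\theta$. Given $y_1\in\C$, $\delta\in(0,1]$ and $\rho>0$, we put $\nu:=\eps/\delta$. We assume that $\bs$ is holomorphic on $\{|y-y_1|<2\delta\}$ and that, on this disc,
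\begin{equation}\label{hyp}
\begin{gathered}
|G|\leq1,\qquad|K|\leq\min(\nu,\rho/\omega_j),\qquad|v_0-\bv(\tau_j)|+|v_1-\bv'(\tau_j)|\leq\rho e^{-\bP},\\
\rho+\nu\bP\leq c_1.
\end{gathered}
\end{equation}
Here $c_1>0$ is a small constant that depends only on $f,d,n,S$.

\subsection{The Cauchy problem between two level curves}

\begin{lem}\label{lemCK}
Under \eqref{hyp}, problem \eqref{normal} has a unique holomorphic solution on $\Omega_j\times\{|y-y_1|<\delta/2\}$, and $z:=v-\bv$ satisfies $|z|\lesssim\rho e^{|\theta|-\bP}$.
\end{lem}

\begin{proof}
Uniqueness holds because the equation determines the Taylor series in $\theta$. Let $z_0,z_1$ be the Cauchy data of $z$. The problem is equivalent to
\begin{equation}\label{Duhamel}
z=z_0\cosh\theta+(z_1+\Gamma|_{\theta=0}\,z_0)\sinh\theta+\int_0^\theta\big[\sinh(\theta-\theta')F-\cosh(\theta-\theta')\Gamma z\big]\md\theta',
\end{equation}
where
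\[
F:=(\bar\Gamma-\Gamma)\bv'+(f'(\bv)-1)z+\Gamma_\theta z+\cD z+\big[f(\bv+z)-f(\bv)-f'(\bv)z\big].
\]

Let $\xi:=(y-y_1)/\delta$, $\lambda:=1/(2\bP+2)$ and $\Phi(s):=\frac1{16}\sum_{k\geq0}s^k/(k+1)^2$. The Taylor coefficients of $\Phi^2$ are at most those of $\Phi$. Those of $\Phi\Phi'$ and $\Phi\Phi''$ are at most those of $\Phi''$. For $Z$ holomorphic on $\Omega_j\times\{|\xi|<\frac12\}$, set
\[
[Z]_\theta:=\sup_{k\geq0}\frac{|\partial_\xi^kZ(\theta,y_1)|}{\Phi^{(k)}(\lambda|\theta|)},\qquad
\|Z\|:=\sup_{\theta\in\Omega_j}\,[Z]_\theta\,\exp\Big(\bP-|\theta|-C_1\int_{[0,\theta]}|\bv|\,|\md\theta'|\Big).
\]
Then $|Z(\theta,\cdot)|\leq[Z]_\theta$, and the functions with $\|Z\|<\infty$ form a Banach space. By Leibniz' rule, $[\,\cdot\,]_\theta$ is submultiplicative. By Cauchy's estimates, $[Z]_\theta\lesssim\sup_{|\xi|<3/2}|Z(\theta,\cdot)|$ whenever $Z$ is holomorphic on this larger disc.

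By \eqref{hyp}, $|\kappa_i|\lesssim\nu$ and $|\kappa_i\theta|\leq\frac12$. Hence
\[
[\Gamma]_\theta+[\Gamma_\theta]_\theta\lesssim\nu,\qquad[\Gamma-\bar\Gamma]_\theta\lesssim\rho/\omega_j,\qquad\cD=\nu^2(m_2\partial_\xi^2+m_1\partial_\xi),\qquad[m_1]_\theta+[m_2]_\theta\lesssim1.
\]
On the segment $[0,\theta]$, both kernels in \eqref{Duhamel} are bounded by $e^{|\theta|-|\theta'|}$. We now estimate the contribution of each term to \eqref{Duhamel}.
\begin{itemize}
\item Since $|f'(\bv)-1|\lesssim|\bv|$, the term $(f'(\bv)-1)z$ gives an operator of norm at most $C/C_1$. We fix $C_1$ so that this is at most $\frac14$. By \eqref{segments}, we then have $[Z]_\theta\lesssim\|Z\|e^{|\theta|-\bP}$.
\item The terms that do not contain $z$ have norm at most $C_2\rho$, by \eqref{segments} and \eqref{hyp}.
\item The terms $\Gamma z$ and $\Gamma_\theta z$ give an operator of norm at most $C\nu\bP$.
\item We have $|\partial_\xi^k\cD z(\theta',y_1)|\lesssim\nu^2[z]_{\theta'}\Phi^{(k+2)}(\lambda|\theta'|)$. Moreover $|\sinh\zeta|\leq|\zeta|e^{|\zeta|}$ and
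\[
\int_0^s(s-s')\,\Phi^{(k+2)}(\lambda s')\,\md s'\leq\lambda^{-2}\Phi^{(k)}(\lambda s).
\]
So $\cD z$ gives an operator of norm at most $C(\nu\bP)^2$.
\item The last bracket in $F$ is a power series in $z$ that starts at order two, with coefficients independent of $y$. On the ball $\|z\|\leq2C_2\rho$, its Lipschitz constant for $[\,\cdot\,]_{\theta'}$ is at most $C\rho e^{|\theta'|-\bP}$. The integral of this constant along $[0,\theta]$ is at most $C\rho$.
\end{itemize}
For $c_1$ small, the right-hand side of \eqref{Duhamel} is thus a contraction of this ball.
\end{proof}

\subsection{The variation of the state}

Since $\bv(\tau_{j+1})=1$ and $\bv'(\tau_{j+1})\geq c$, Rouch\'e's theorem gives a unique $P(y)$ near $\bP$ with $v(P(y),y)=1$. It is holomorphic for $|y-y_1|<\delta/2$, and
\begin{equation}\label{P}
|P-\bP|\lesssim\rho,\qquad|z(\bP,y)+\bv'(\tau_{j+1})(P-\bP)|\lesssim\rho^2.
\end{equation}

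\begin{lem}\label{lemreturn}
Under \eqref{hyp}, the state $\bs^+$ is holomorphic near $y_1$. At $y_1$ we have $|\beta|\lesssim\nu\rho$, $|v_1^+-\bv'(\tau_{j+1})|\lesssim\rho$, and
\begin{gather}
|G^+-G|\lesssim\bP|K|+\nu\rho,\qquad|K^+-K|\lesssim\nu\bP|K|+\nu^2\rho,\label{GK}\\
|H^+-H|\lesssim|K|+\nu^2\rho+\eps\rho.\label{Hrough}
\end{gather}
If moreover $j\geq1$ and $v_0\equiv1$, then
\begin{equation}\label{Hfine}
|H^+-H|\lesssim|K|+\nu^2\rho+\eps\bP(|H|+\eps\rho)+\eps\rho^2.
\end{equation}
\end{lem}

The improvement from \eqref{Hrough} to \eqref{Hfine} is needed near the separatrix. There, the term $\eps\rho$ would accumulate into a power of $T$.

\begin{proof}
By \eqref{P} and Cauchy's estimates, $|\beta|\lesssim\nu\rho$ for $|y-y_1|<\delta/4$, and $|\beta'/g^+|\lesssim\nu^2\rho$ at $y_1$. For $i=1,2,3$ and $k=1,2$, we write
\[
\frac{\kappa_i}{1+\kappa_kP}=\kappa_i-\frac{\kappa_i\kappa_kP}{1+\kappa_kP},\qquad\frac1{\tau_{j+1}}=\frac1{\tau_j}-\frac{\tau_j^{-2}\bP}{1+\bP/\tau_j}.
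\]
The two subtracted fractions differ by at most $C(\nu\bP|K|+\nu^2\rho)$. With \eqref{return}, this gives the bound on $K^+-K$. The bound on $G^+-G$ follows from
\[
G^+-G=\ln\frac{1+\kappa_1P}{(1+\bP/\tau_j)\cosh\beta}.
\]

We now fix $y=y_1$ and let $\theta$ run along $[0,\bP]\cup[\bP,P]$. Lemma~\ref{lemCK} and Cauchy's estimates give
\[
|z|+|z_\theta|+\nu^{-2}|\cD v|\lesssim\rho e^{|\theta|-\bP}.
\]
This proves the bound on $v_1^+$. With Lemma~\ref{lemref}, it also gives $\int|v_\theta|^2|\md\theta|\lesssim1$. The energy $e:=\frac12v_\theta^2+V(v)$ satisfies $e_\theta=-\Gamma v_\theta^2+v_\theta\cD v$. Since $|\Gamma-\bar\Gamma|\lesssim|K|$, we deduce that
\begin{equation}\label{ediff}
|e-\bar e|\lesssim|H|+|K|+\nu^2\rho+\eps\rho\qquad\text{on }[0,\bP],
\end{equation}
and that
\[
|H^+-H+\mathcal I|\lesssim|K|+\nu^2\rho,\qquad\mathcal I:=\int_0^{\bP}\bar\Gamma\,(v_\theta^2-\bv'^2)\,\md\theta+\int_{\bP}^P\bar\Gamma v_\theta^2\,\md\theta.
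\]
Clearly $|\mathcal I|\lesssim\eps\rho$, which proves \eqref{Hrough}.

For \eqref{Hfine}, we use that, up to quadratic terms in $(z,z_\theta)$, one has $v_\theta^2-\bv'^2=2\bv'z_\theta$ and $e-\bar e=\bv'z_\theta-f(\bv)z$. On the other hand, $(\bv'z)_\theta=\bv'z_\theta+f(\bv)z-\bar\Gamma\bv'z$. Hence
\[
\big|v_\theta^2-\bv'^2-(e-\bar e)-(\bv'z)_\theta\big|\lesssim(\eps\rho+\rho^2)e^{\theta-\bP}\qquad\text{on }[0,\bP].
\]
We insert this in $\mathcal I$ and integrate by parts, using $z(0,y)=0$ and $|\bar\Gamma_\theta|\lesssim\eps^2$. This yields
\[
|\mathcal I|\lesssim\eps\bP\sup_{[0,\bP]}|e-\bar e|+\eps\big|z(\bP,y)+\bv'(\tau_{j+1})(P-\bP)\big|+\eps^2\rho+\eps\rho^2.
\]
We conclude by \eqref{P} and \eqref{ediff}, since $\eps\leq\nu$ and $\eps\bP\leq c_1$.
\end{proof}

By uniqueness, the constructions made around different centers $y_1$ agree where they overlap. They are real for real $(\theta,y)$ when $\bs$ is real for real $y$.

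\section{Propagation of the estimates through the wave train}\label{seciter}

\subsection{The first oscillation}

Fix $w>0$, and consider the curve
\[
X_0(y):=\mathcal T(y)\,\bn(y),\qquad\mathcal T(y):=\tau_0+\gamma(y-y_0).
\]
The leading term of \eqref{linear} is constant along it. For this curve,
\[
g=\sqrt{\mathcal T^2-\gamma^2},\qquad\phi_0=y+\operatorname{artanh}(\gamma/\mathcal T),\qquad r_{X_0}=\mathcal T\sinh y.
\]
We apply Proposition~\ref{proplin} with $W=\gamma(w+2)$, and Cauchy's estimates. The state $\bs_0$ of $u$ on $X_0$ is holomorphic for $|y-y_0|<w+1$, where
\[
G_0=O(\eps),\qquad K_0=O(\eps^2),\qquad v_0,v_1=e^{\tau_0-T}(1+O(\eps\ln T)).
\]
The last formula also holds for $\bv(\tau_0)$ and $\bv'(\tau_0)$, because $U(\theta),U'(\theta)=e^\theta(1+O(e^\theta))$ as $\theta\to-\infty$. In particular $H_0=O(\eps^2)$.

By Lemma~\ref{lemref}(i), $\bP_0=T-\tau_0+O(1)$. So \eqref{hyp} holds with $j=0$, $\delta=\frac14$ and $\rho=\eps\ln^2T$ at every center with $|y_1-y_0|<w$. By \eqref{GK} and \eqref{Hrough}, the state $\bs_1:=\bs_0^+$ satisfies
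\begin{equation}\label{first}
G_1=O(\eps),\qquad H_1=O(\eps^2\ln^2T),\qquad K_1=O(\eps^2)\qquad\text{for }|y-y_0|<w.
\end{equation}

\subsection{Iteration on shrinking discs}

Let $s_j:=\sqrt{\eps j}$. By Lemma~\ref{lemref}, $s_N\leq s_*$ for a constant $s_*$ that depends only on $f,d,n,S$. Given $\Lambda\geq1$, we set, for $1\leq j\leq N$,
\[
\eta_j(y):=w-\Lambda s_j-|y-y_0|,\qquad B_j:=\{y\in\C~|~\eta_j(y)>0\}.
\]
With $\chi(\eta):=e^{-\eta}\min(1,\eta)^{-1/4}$, we define on $B_j$ the functions
\[
\delta_j:=\frac14\min(1,\eta_j),\qquad q_j:=\frac{\eps}{s_j\delta_j},\qquad\rho_j:=\eps^{2/5}\chi(\eta_j).
\]

\begin{prop}\label{propiter}
There is $\Lambda\geq1$, depending only on $f,d,n,S$, with the following property. For every fixed $w>\Lambda s_*$ and $t_0$ large, the states $\bs_j:=\bs_{j-1}^+$, $1\leq j\leq N$, are holomorphic on $B_j$ and satisfy there
\begin{equation}\label{induction}
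|G_j|\leq\rho_j,\qquad|H_j|\leq s_j^2\rho_j,\qquad|K_j|\leq s_j^2q_j\rho_j.
\end{equation}
Moreover, for $1\leq j<N$ and $y_1\in B_{j+1}$, the state $\bs_j$ satisfies \eqref{hyp} with $\delta=\delta_j(y_1)$ and $\rho=C\rho_j(y_1)$.
\end{prop}

\begin{proof}
For fixed $y$, the three right-hand sides in \eqref{induction} increase with $j$. For $j=1$ they are at least $e^{-w}\eps^{2/5}$, $e^{-w}\eps^{7/5}$ and $e^{-w}\eps^{19/10}$. By \eqref{first}, the bounds \eqref{induction} hold for $j=1$ with an extra factor $\frac12$. Assume that they hold up to some index $j<N$.

\paragraph{Step 1: The return map applies.} Let $y_1\in B_{j+1}$. We have
\begin{equation}\label{gap}
\eta_j>\eta_j-\eta_{j+1}=\Lambda(s_{j+1}-s_j)\geq\frac{\Lambda\eps}{3s_j}.
\end{equation}
Therefore, at $y_1$,
\begin{equation}\label{smallq}
q_j\leq\max(4\sqrt\eps,12/\Lambda),\qquad\rho_j\lesssim\eps^{3/20}.
\end{equation}
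Take $\delta=\delta_j(y_1)$, so that $\nu=s_jq_j(y_1)$. The disc $|y-y_1|<2\delta$ lies in $B_j$. On it, $q_j$ and $\rho_j$ are comparable to their values at $y_1$, with absolute constants.

By Lemma~\ref{lemref}, $s_j^2\lesssim e^{-\bP_j}$. Hence $s_j\bP_j\lesssim1$ and $\nu\bP_j\lesssim q_j$. Next, $v_0=1$, and $v_1$ is close to $\bv'(\tau_j)\geq c$ by the previous use of Lemma~\ref{lemreturn}. Thus
\[
|v_1-\bv'(\tau_j)|\lesssim|H_j|\lesssim\rho_je^{-\bP_j}.
\]
Finally, $|K_j|\lesssim\nu\rho_j$ and $\omega_j|K_j|\lesssim q_j\rho_j$. So \eqref{hyp} holds with $\rho=C\rho_j(y_1)$, provided that $\Lambda$, and then $t_0$, are large.

The state $\bs_{j+1}$ is therefore holomorphic on $B_{j+1}$. Since $\eps\leq s_j^2$ and $\eps\bP_j\lesssim q_j$, estimates \eqref{GK} and \eqref{Hfine} become
\begin{equation}\label{increments}
\begin{gathered}
|G_{j+1}-G_j|\lesssim q_j\rho_j,\qquad|K_{j+1}-K_j|\lesssim s_j^2q_j\cdot q_j\rho_j,\\
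|H_{j+1}-H_j|\lesssim s_j^2\cdot q_j\rho_j+\eps\rho_j^2.
\end{gathered}
\end{equation}

\paragraph{Step 2: Summation.} On $B_{j+1}$, estimates \eqref{gap}--\eqref{increments} hold for all indices $1\leq i\leq j$. The function $\chi(\eta)/\min(1,\eta)$ is decreasing. Hence, by \eqref{gap},
\[
\sum_{i=1}^jq_i\rho_i\leq\frac{12\,\eps^{2/5}}{\Lambda}\sum_{i=1}^j(\eta_i-\eta_{i+1})\frac{\chi(\eta_i)}{\min(1,\eta_i)}
\leq\frac{12\,\eps^{2/5}}{\Lambda}\int_{\eta_{j+1}}^{\infty}\frac{\chi(\eta)\,\md\eta}{\min(1,\eta)}\lesssim\frac{\rho_{j+1}}{\Lambda}.
\]
By \eqref{smallq}, we also have $\sum_{i\leq j}\eps\rho_i^2\lesssim\eps^{3/20}s_j^2\rho_j$. Recall that $s_i^2$ and $s_i^2q_i$ increase with $i$. Summing \eqref{increments}, we obtain \eqref{induction} at the index $j+1$, with right-hand sides multiplied by
\[
\frac12+\frac C\Lambda+C\eps^{3/20}.
\]
The constant $C$ depends neither on $\Lambda$ nor on $w$. So this factor is less than $1$ for $\Lambda\geq4C$ and $t_0$ large.
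\end{proof}

\section{Logarithmic delay and convergence to the modulated wave}\label{secproof}

\begin{proof}[Proof of Theorems \ref{thmedge} and \ref{thmwake}]
We apply Proposition~\ref{propiter} with
\[
w:=\Lambda s_*+w_*+1,\qquad w_*:=2(3S+s_*^2)+\ln(2S)+1.
\]
From now on $y$ is real and $|y-y_0|\leq w_*$. Then $\eta_j\geq1$, so \eqref{hyp} holds at every step with $\delta=\frac14$ and $\rho=O(\eps^{2/5})$. We denote by $v^j$, $P_j$ and $\beta_j$ the real functions constructed at step $j$.

\paragraph{Step 1: The level curves.} Define $X_{j+1}:=X_j+P_j\,\bn(\phi_j)$ and $\phi_{j+1}:=\phi_j+\beta_j$. By \eqref{return}, the quantities $g,\kappa_1,\kappa_2,\kappa_3$ of the curve $X_j$ are those of $\bs_j$. By \eqref{P}, Lemma~\ref{lemreturn} and $N\lesssim T$,
\[
P_j=\bP_j+O(\eps^{2/5}),\qquad\beta_j=O(\eps^{7/5}),\qquad\phi_j=y+O(\eps^{2/5}).
\]
The null coordinates of $X_j+\theta\,\bn(\phi_j)$ are given by
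\begin{equation}\label{null}
2a=\mathcal Te^{y}+\sum_{i<j}P_ie^{\phi_i}+\theta e^{\phi_j},\qquad
2b=\mathcal Te^{-y}+\sum_{i<j}P_ie^{-\phi_i}+\theta e^{-\phi_j}.
\end{equation}
For $0\leq\theta\leq\bP_j+c_0/2$, this point thus has proper time $(\tau_j+\theta)(1+o(1))$ and rapidity $y+o(1)$. In particular it lies in the domain of \eqref{Goursat}.

We now identify $v^j$ with $u$. Suppose that the Cauchy data of $u$ on $X_j$ are those of $\bs_j$ for $y$ in an interval $Y_j$. This holds for $j=0$ with $Y_0=[y_0-w_*,y_0+w_*]$. Then $v^j$ and $u(X_j+\theta\,\bn(\phi_j))$ solve the same hyperbolic problem \eqref{normal}. Its characteristic speeds $\pm1/(g(1+\kappa_1\theta))$ are at most $2\eps$ in absolute value. So the two functions agree for $0\leq\theta\leq\bP_j+c_0/2$ and $y\in Y_{j+1}$, where $Y_{j+1}$ is $Y_j$ shortened by $2\eps(\bP_j+1)$ at each end. This gives the hypothesis at the index $j+1$.

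The total shortening is at most $2(3S+s_*^2)$. Hence all the $Y_j$ contain
\[
Y:=\{y\in\R~|~|y-y_0|\leq\ln(2S)+1\}.
\]

\paragraph{Step 2: Comparison with the reference solution.} For $s\in[\tau_j,\tau_{j+1}]$ and $y\in Y$, put
\[
\mathcal X(s,y):=X_j(y)+(s-\tau_j)\frac{P_j(y)}{\bP_j}\,\bn(\phi_j(y)).
\]
This defines a continuous map on $[\tau_0,\tau_N]\times Y$. The point $\mathcal X(s,y)$ has proper time $s(1+o(1))$ and rapidity $y+o(1)$. For $s=\tau_0$, its proper time is at most $\tau_0+\gamma w_*$. By the Poincar\'e-Miranda theorem, the image of $\mathcal X$ contains the region
\[
\mathcal R:=\Big\{\tau_0+\gamma w_*\leq\tau\leq\tfrac32ST,\quad|y-y_0|\leq\ln(2S)\Big\}.
\]
At time $t_0$ we have $\cosh y=(t_0+R)/\tau$, so that
\begin{equation}\label{slice}
y=y_0-\ln(\tau/T)+o(1).
\end{equation}
Hence $\mathcal R$ contains all points at time $t_0$ with $\tau_0+\gamma w_*\leq\tau\leq\frac32ST$.

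In the frame $(\bn(\phi_j),\be(\phi_j))$, and with $v=v^j$, the first derivatives of $u$ are $v_\theta$ and $Dv$. Its second derivatives are $v_{\theta\theta}$, $\partial_\theta Dv$ and $D^2v-\frac{\kappa_1}{1+\kappa_1\theta}v_\theta$. By Lemma~\ref{lemCK} and Cauchy's estimates, at $\mathcal X(s,y)$ these five quantities equal $\bv'(s)$, $0$, $\bv''(s)$, $0$ and $0$, up to $o(1)$. The frame differs from $(\partial_\tau,\tau^{-1}\partial_y)$ by a boost of rapidity $o(1)$. Therefore, uniformly at the points $\mathcal X(s,y)$,
\begin{equation}\label{compare}
u=\bv(s)+o(1),\quad\partial_\tau u=\bv'(s)+o(1),\quad\tau^{-1}\partial_yu=o(1),\quad\partial_\tau^2u=f(u)+o(1).
\end{equation}

\paragraph{Step 3: The leading edge.} For $0\leq\tau\leq\tau_0+\gamma w_*$, Proposition~\ref{proplin} gives $\hat u(t_0,\tau)=o(1)$, and $U(\tau-T)=o(1)$ as well.

Consider next a point $\mathcal X(s,y)$ at time $t_0$ with $\tau_0+\gamma w_*\leq\tau\leq T+L$. By \eqref{slice}, $y=y_0+o(1)$. We have $\phi_0,\phi_1=y+O(\eps)$ and $\bP_0+\bP_1=O(\ln T)$. So \eqref{null} shows that, for all $s'\leq\tau_2$, the proper time of $\mathcal X(s',y)$ is
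\[
s'+\gamma(y-y_0)+o(1)=s'+o(1).
\]
The proper time increases with $s'$, and $\tau_2-T\to+\infty$. It follows that $s\leq\tau_2$ and $s=\tau+o(1)$. By \eqref{compare} and Lemma~\ref{lemref}(i), $\hat u(t_0,\tau)=U(\tau-T)+o(1)$.

Since $U<m$ on $(-\infty,\theta_m)$ and $U'(\theta_m)>0$, the level $m$ is first reached at $\tau=T+\theta_m+o(1)$. The formula for $r_m$ follows from $r=\sqrt{(t_0+R)^2-\tau^2}$. This proves Theorem~\ref{thmedge} for polynomial $p$.

\paragraph{Step 4: The wave train.} We have $(\partial_tu)^2-|\nabla u|^2=(\partial_\tau u)^2-\tau^{-2}(\partial_yu)^2$. By \eqref{compare}, Lemma~\ref{lemref}(iii) and the continuity of $\cH$,
\[
\frac{(\partial_tu)^2-|\nabla u|^2}{2}+V(u)=\bar e(s)+o(1)=\cH(\tau/T)+o(1)\qquad\text{in }\mathcal R.
\]
This is the first claim of Theorem~\ref{thmwake}.

Now let $(\tau,y)$ be a point at time $t_0$ with $S'T\leq\tau\leq ST$. Then $h:=\cH(\tau/T)$ lies in a fixed compact subset of $(V(1),0)$. Consider $u$ at the points $(\tau+\theta,y)$ with $|\theta|\leq L$. By \eqref{compare}, as a function of $\theta$ it solves $U''=f(U)$ up to $o(1)$, has energy $h+o(1)$, and takes values within $o(1)$ of $[0,u_+]$. By continuous dependence, it is within $o(1)$ of a translate of $U_h$. Finally, the point at time $t_0$ and depth $\tau+\theta$ has rapidity $y+O(\eps)$, and $\partial_yu=o(T)$. This proves the second claim.

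\paragraph{Step 5: Conclusion.} We return to a general $p$. For polynomial $p$, \eqref{compare} shows that $\partial_tu$ and $\partial_ru$ are $O(t_0)$ in $\mathcal R$. By Lemma~\ref{lemTaylor}, replacing $p$ by a Taylor polynomial of high degree thus changes all the quantities in Theorems~\ref{thmedge} and~\ref{thmwake} by $o(1)$. Both theorems follow.

It remains to justify the modification of $f$ made in the introduction. We have shown that, for every $S$, the values of $u$ on $\{\tau\leq S\tau_*(t)\}$ approach $[0,u_+]$ as $t\to+\infty$. Take a point $(a,b)$ of this set with $a$ large. A point of the cone in its past has $a'\leq a$ and $0\leq b'\leq b$. If $a'$ is bounded, then $u$ is small there, because $b$ is small. If $a'$ is large, the point lies in the same set with $2S$ in place of $S$, because $(\ln a)^2/a$ is eventually decreasing. So $u$ stays in the range where $f$ is unchanged, throughout the domain of dependence of the points under consideration.
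\end{proof}

\end{document}
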